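\documentclass[11pt]{amsart}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ave}{ave}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Submanifolds and knots with prescribed scalar curvature]{$h$-Principles for submanifolds and knots\\with prescribed scalar curvature}
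\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scalar curvature of a closed orientable submanifold $M^n\subset\R^{n+2}$, $n\geq 3$, can be lowered to any prescribed smooth function by a smooth, $\C^1$-small perturbation. We prove this $h$-principle together with a version of Nash--Kuiper type, in which the function need only lie below the scalar curvature of some abstract metric on $M$. Consequently every such submanifold is isotopic to one of constant scalar curvature, and every knotted $n$-sphere can be given any scalar curvature whatsoever.
\end{abstract}

\maketitle

\section{Introduction}

Ghomi and Raffaelli \cite{GR}, following earlier work of Ghomi \cite{Gh} and Wasem \cite{Was}, proved that the curvature of a space curve can be raised to any prescribed function by a $\C^1$-small perturbation, with no loss of smoothness. Hence curvature places no restriction on the type of a knot in $\R^3$. We show that scalar curvature is equally flexible for knots of dimension $n\geq 3$ in $\R^{n+2}$. This is in sharp contrast with codimension one, where a closed hypersurface of constant scalar curvature must be a round sphere, by Ros \cite{Ros} in the embedded case and by You and Zhang \cite{YZ} in general.

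Throughout, $M$ is a closed connected orientable manifold of dimension $n\geq 3$, all maps are $\C^\infty$, and $|\cdot|_k$ is the $\C^k$-norm. Let $\Imm(M)$ be the space of immersions $f\colon M\to\R^{n+2}$ with trivial normal bundle. It contains all embeddings, since their normal Euler class vanishes. We say that $\tilde f$ is \emph{isotopic} to $f$ if they are joined by a path of immersions, which are required to be embeddings when $f$ is one. The scalar curvature of a metric $g$ is denoted by $S(g)$. If $g_f$ is the induced metric and $A$ the second fundamental form of $f$, then Gauss' equation reads
\[
S(f)\coloneqq S(g_f)=Q(A),\qquad\text{where}\qquad Q(A)\coloneqq\lvert\tr A\rvert^2-|A|^2 .
\]

\begin{theorem}\label{TH:main}
Let $f\in\Imm(M)$, and $\sigma\colon M\to\R$ be a function with $\sigma<S(f)$. Then for every $\epsilon>0$ there is $\tilde f\in\Imm(M)$ with $S(\tilde f)=\sigma$ and $|\tilde f-f|_1\leq\epsilon$.
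\end{theorem}

This is a $\C^1$-dense $h$-principle in the sense of \cite{Gr86,EM}. Scalar curvature may also be raised, if we settle for $\C^0$-approximation.

\begin{theorem}\label{TH:short}
Let $f\in\Imm(M)$, $g$ be a metric on $M$ with $g>g_f$, and $\sigma\colon M\to\R$ be a function with $\sigma<S(g)$. Then for every $\epsilon>0$ there is $\tilde f$ isotopic to $f$ with $S(\tilde f)=\sigma$, $|\tilde f-f|_0\leq\epsilon$, and $|g_{\tilde f}-g|_0\leq\epsilon$.
\end{theorem}

The weak inequalities $\sigma\leq S(f)$ and $\sigma\leq S(g)$ are necessary, because lower bounds on scalar curvature survive $\C^0$ limits of metrics \cite{Gr14,Bam}. Both theorems fail for $n=2$, by the Gauss--Bonnet formula. Theorem~\ref{TH:short} yields an extrinsic form of the Kazdan--Warner theorem.

\begin{corollary}\label{COR:main}
Let $f\in\Imm(M)$. A function $\sigma\not\equiv0$ is the scalar curvature of an immersion isotopic to $f$ if and only if it is the scalar curvature of a metric on $M$. If $M$ carries a metric of positive scalar curvature, then all functions occur, including $\sigma\equiv 0$.
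\end{corollary}

\begin{proof}
It is enough to find $g$ with $S(g)>\sigma$, since $g>g_f$ after a homothety of $f$. If $\sigma$ is negative somewhere, then so is $\sigma+\delta$ for small $\delta>0$, and every such function is a scalar curvature \cite{KW}. If $\sigma\geq0$ is a nonzero scalar curvature, then a conformal change gives a metric of positive scalar curvature. Whenever such a metric exists, a small multiple of it serves as $g$.
\end{proof}

So every closed orientable submanifold $M^n\subset\R^{n+2}$ is isotopic to one with $S\equiv-1$, and every knotted $n$-sphere has representatives with $S\equiv 1$ and with $S\equiv0$ as well. Nash's theorem \cite{Na56} realizes these curvatures in a codimension which is quadratic in $n$. Florit and Hanke \cite{FH} obtained the inequality $S>0$ in codimension at most $n+11$, for simply connected manifolds of dimension $n\geq5$ which admit it intrinsically. They asked whether an immersion in $\R^N$ and a metric with $S>0$ always yield an immersion in $\R^{N+1}$ with $S>0$. For orientable $M$ and the least possible value $N=n+1$, Corollary~\ref{COR:main} gives one of constant scalar curvature. For abstract metrics, Lohkamp \cite{Lo} showed that scalar curvature can be lowered almost arbitrarily by $\C^0$-small changes. Aliouane, Rifford, and Theilli\`ere \cite{ART} reproved this by convex integration, and exact versions have appeared in \cite{Wan,Ex,Loc}. Those metrics need not be induced in codimension two, where Gauss' equation restricts the curvature tensor. We do not treat nonorientable manifolds, higher codimensions, or families of immersions here.

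In \cite{GR} the tantrix of a curve is replaced by a longer spherical curve with the same average. We foliate $M$, away from one point, by the level sets of a function $\phi$, and do the same with the unit conormal of the leaves. This adds a term $a^2d\phi^2$ to the metric. The scalar curvature stays bounded if the conormal moves orthogonally to the mean curvature vector of the leaves, and then it drops on average by an explicit amount $F$. Loops of this kind, followed by expansions to high order, were used for isometric immersions of surfaces in \cite{OAI}; there the leaves are curves and $F=0$. In Section~\ref{sec:reduction} we reduce both theorems to the averaged equation $S(g_f+a^2d\phi^2)-F=\sigma$, which we solve in Section~\ref{sec:proof}. The main points are that two normal directions suffice to make $F$ small on average (Lemma~\ref{LM:flatten}), and that a single periodic perturbation turns the averaged equation into an open condition (Lemma~\ref{LM:control}).

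\section{Preliminaries}

\subsection{Oscillating metrics}
Let $\theta$ be a function without critical points on an open subset of $M$, and $\Sigma\coloneqq\ker d\theta$. Functions of $(x,t)$ will be $1$-periodic in $t$. A prime denotes $\partial_t$, and $\ave$ denotes the average over the periodic variables. We turn such functions into functions on $M$ by substituting $t=\theta(x)/\lambda$, where $\lambda>0$ is small. The symbol $O(\lambda^j)$ stands for $\lambda^j$ times a function of $(x,t,\lambda)$ which is smooth up to $\lambda=0$. Derivatives along $\Sigma$ preserve this class.

For a metric $G$, let $N\coloneqq1/|d\theta|$, $\n\coloneqq N\nabla\theta$, and $K\coloneqq\nabla\n|_\Sigma$. The Gauss and Riccati equations give
\begin{equation}\label{eq:foliation}
S(G)=S_\Sigma-2N^{-1}\Delta_\Sigma N-2\,\n(\tr K)-|K|^2-(\tr K)^2,
\end{equation}
where $S_\Sigma$ and $\Delta_\Sigma$ are the scalar curvature and Laplacian of the leaves. We write $\tr_\theta k$ and $|k|_\theta$ for the trace and norm of the restriction of a tensor $k$ to $\Sigma$. The next lemma is a form of the main computation in \cite{ART}.

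\begin{lemma}\label{LM:osc}
Let $G_\lambda=G+\lambda k(x,t)+\lambda^2k_2(x,t)+O(\lambda^3)$, where $\tr_\theta k'=0$. Then
\[
S(G_\lambda)=S_0(x,t)-|d\theta|^2\tr_\theta k_2''+O(\lambda),
\]
where $S_0$ is determined locally by $G$ and $k$, and $\ave S_0=S(G)-\frac14|d\theta|^2\ave|k'|_\theta^2$.
\end{lemma}

\begin{proof}
The first two terms of \eqref{eq:foliation} change by $O(\lambda)$. Furthermore $K_\lambda=K+\frac12|d\theta|\,k'|_\Sigma+O(\lambda)$. So $\tr K_\lambda=\tr K+\lambda H_1(x,t)+O(\lambda^2)$, and $k_2$ enters $H_1$ only through the term $\frac12|d\theta|\tr_\theta k_2'$. Hence
\[
S(G_\lambda)=S(G)-2|d\theta|H_1'-|d\theta|\langle K,k'|_\Sigma\rangle-\tfrac14|d\theta|^2|k'|_\theta^2+O(\lambda),
\]
and the second and third terms on the right have average zero.
\end{proof}

In particular, for any function $\phi$,
\begin{equation}\label{eq:absorb}
S\bigl(G_\lambda+\lambda^2\beta(x,t)\, d\phi^2\bigr)=S(G_\lambda)-|d\theta\wedge d\phi|^2\beta''+O(\lambda).
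\end{equation}
Thus, where $d\theta\wedge d\phi\neq0$, we may use $\beta$ to replace the leading term of $S(G_\lambda)$ by any function with the same average.

\subsection{Corrugations}\label{subsec:corr}
We need a variant of Kuiper's corrugations \cite{Ku}. Let $f\in\Imm(M)$, take $G=g_f$ above, and identify $TM$ with its image under $df$. The orthogonal complement of $\Sigma$ in $\R^{n+2}$ is an oriented bundle of rank three, spanned by $\n$ and the normal plane of $f$. The second fundamental form of the leaves in $\R^{n+2}$ is
\[
\II=B-K\n,\qquad\text{where}\qquad B\coloneqq A|_\Sigma .
\]
A vector subscript denotes a component, as in $\II_Y\coloneqq\langle\II,Y\rangle$.

A \emph{profile} is a function $\gamma(t)$ with isolated zeros such that $\gamma(t+\frac12)=-\gamma(t)$, $|\gamma|\leq1$, and $\ave\gamma^2\geq\frac12$. Let $a$ be a function with compact support in the domain of $\theta$, and $Y$ be a unit section of $\Sigma^\perp$ with $Y\neq\pm\n$. Complete $Y$ to a positive orthonormal frame $(Y,e_1,e_2)$ of $\Sigma^\perp$ with $e_2\perp\n$ and $\langle e_1,\n\rangle>0$. Set $r\coloneqq(1+|a\,d\theta|^2)^{-1/2}$, $\rho\coloneqq(1-r^2\langle\n,Y\rangle^2)^{1/2}$, and
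\[
T(x,t)\coloneqq r\langle\n,Y\rangle Y+\rho\,\frac{e_1+u\gamma(t) e_2}{\sqrt{1+u^2\gamma(t)^2}},
\]
where $u=u(x)$ has the sign of $a$ and solves
\[
\Bigl(\ave\,(1+u^2\gamma^2)^{-1/2}\Bigr)^{-2}-1=|a\,d\theta|^2/\langle\n,e_1\rangle^2 .
\]
The left side is the square of an odd analytic diffeomorphism of $\R$. So $u$ is an analytic function of $a|d\theta|/\langle\n,e_1\rangle$, and near $0$ its derivatives are bounded independently of the profile. By construction $|T|=1$, $\ave T=r\n$, $\langle T,\n\rangle>0$, and $T'\perp Y$. The symmetry of $\gamma$ gives
\begin{equation}\label{eq:moments}
\ave|\II_{T-r\n}|^2=m_1|\II_{e_1}|^2+m_2|\II_{e_2}|^2,\qquad m_1+m_2=1-r^2\leq|a\,d\theta|^2,
\end{equation}
where $m_i$ is the variance of $\langle T,e_i\rangle$. Note that $m_2>0$ where $a\neq0$, and $m_1\to0$ uniformly as $\ave\gamma^2\to1$. If $Y\perp\n$, then $e_1=\n$, and $m_i$ depend only on $r$ and $\gamma$. Both components of $T-r\n$ are bounded by $\rho|u|(1+u^2)^{-1/2}\leq(2m_2)^{1/2}$. Hence
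\begin{equation}\label{eq:size}
|T-r\n|\leq2r|a\,d\theta|,\qquad\text{and}\qquad|T-\n|\leq3|a\,d\theta| .
\end{equation}

Define $\Gamma(x,t)$ by $\Gamma'=(T-r\n)/(r|d\theta|)$ and $\ave\Gamma=0$. The \emph{corrugation} $f_\lambda\coloneqq f+\lambda\Gamma$ has differential $df+\Gamma'd\theta+O(\lambda)$, and therefore
\begin{equation}\label{eq:corr}
g_{f_\lambda}=g_f+a^2d\theta^2+\lambda k+O(\lambda^2),\qquad\text{where}\qquad k|_\Sigma=-2\,\II_\Gamma .
\end{equation}
Since $\langle T,\n\rangle>0$, the tangential part of $d(f+s\lambda\Gamma)$ is invertible for $s\in[0,1]$ and small $\lambda$. If $f$ is an embedding, it follows that the composition of $f+s\lambda\Gamma$ with the nearest point projection to $f(M)$ is a covering of degree one. So in all cases $f_\lambda$ is isotopic to $f$.

\subsection{Loops with prescribed average}
The following is the fundamental lemma of convex integration \cite[\S2.4]{Gr86}; see also \cite{EM,DMN}.

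\begin{lemma}\label{LM:loops}
Let $X$ be a manifold and $\Omega\subset X\times\R^m$ be an open set with connected fibers $\Omega_x$. Let $v_0,\ol v\colon X\to\R^m$ be maps with $v_0(x)\in\Omega_x$ and $\ol v(x)\in\conv\Omega_x$, which agree near a closed set $X_0\subset X$. Then there is a smooth family of loops $v(x,t)\in\Omega_x$ with $\ave v=\ol v$, such that $v=\ol v$ near $X_0$.
\end{lemma}

We will check the condition on the convex hull as follows. Call the last coordinate of $\R^2\times\R$ the \emph{height}. Suppose that $\Omega_x\subset\R^2\times\R$ contains points of uniformly bounded height over all $v\in\R^2$ outside a bounded set. Then
\begin{equation}\label{eq:hull}
(0,D)\in\conv\Omega_x\qquad\text{whenever}\qquad\inf_{\Omega_x}(\text{height})<D<\sup_{\Omega_x}(\text{height}).
\end{equation}
Indeed, a point over $v\neq0$ with weight $1-\delta$ is balanced by a point over $-(1-\delta)v/\delta$ with weight $\delta$, and the effect on the height vanishes as $\delta\to0$.

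\subsection{From approximate to exact solutions}\label{subsec:exact}
Let $\E$ be a scalar differential operator of second order acting on maps $M\to\R^m$. Let $u_\lambda$ be maps whose $\C^k$-norms are bounded by powers of $1/\lambda$. We assume either that their $2$-jets stay in a compact subset of the domain of $\E$, or that their $1$-jets do and $\E$ is polynomial in the second derivatives. Let $L_\lambda$ be the linearization of $\E$ at $u_\lambda$, and $L_\lambda^*$ be its adjoint for a fixed volume form.

\begin{lemma}\label{LM:exact}
Suppose that, as $\lambda\to0$,
\begin{enumerate}
\item[(i)] $|\E(u_\lambda)-\sigma|_k$ vanishes faster than any power of $\lambda$, for every $k$;
\item[(ii)] each function on $M$ is the uniform limit of $L_\lambda v_\lambda$ for some uniformly bounded maps $v_\lambda$;
\item[(iii)] the principal symbol of $L_\lambda$ has norm at least $c|\xi|^2$, for a fixed $c>0$;
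\item[(iv)] if $\psi_\lambda\to0$ weakly and $L_\lambda^*\psi_\lambda\to0$ strongly in $L^2$ along a sequence, then $\psi_\lambda\to0$ strongly.
\end{enumerate}
Then for small $\lambda$ there are smooth maps $\tilde u_\lambda$ with $\E(\tilde u_\lambda)=\sigma$ and $|\tilde u_\lambda-u_\lambda|_2\to0$. The linearization of $\E$ at $\tilde u_\lambda$ maps $\C^\infty(M,\R^m)$ onto $\C^\infty(M)$.
\end{lemma}

\begin{proof}
If $\|\psi_\lambda\|_{L^2}=1$ and $L_\lambda^*\psi_\lambda\to0$ along a sequence, then $\psi_\lambda\to0$ weakly by (ii), which contradicts (iv). So $\|\psi\|_{L^2}\leq C\|L_\lambda^*\psi\|_{L^2}$ for small $\lambda$. Hence the self-adjoint operator $L_\lambda L_\lambda^*$, which is uniformly elliptic of order four by (iii), has a uniformly bounded inverse on $L^2$. Schauder estimates, on balls whose radius is a high power of $\lambda$, bound the inverse from $\C^{0,1/2}$ to $\C^{4,1/2}$ by a power of $1/\lambda$. The second derivative of the map $\psi\mapsto\E(u_\lambda+L_\lambda^*\psi)$ obeys a bound of the same kind, on a ball in $\C^{4,1/2}$ whose radius is a power of $\lambda$. By (i) and the contraction principle, this map takes the value $\sigma$ at some $\psi$ whose norm is smaller than any power of $\lambda$. Its linearization at $\psi$ is still elliptic and invertible. Elliptic regularity now shows that $\psi$ is smooth, and gives the last assertion.
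\end{proof}

Conditions (i) and (ii) will be obtained in the following way. We will have maps $u_\lambda[Z]$, where $Z$ lies in a Fr\'echet space of smooth functions. Both $u_\lambda[Z]$ and $\E(u_\lambda[Z])$ will arise by substitution from functions of $x$ and of periodic variables, which depend smoothly on $(Z,\lambda)$ near a point $(Z_0,0)$. Denote the latter function by $\hat\E(Z,\lambda)$. It will lie in the space $\mathcal P(U)$ of smooth functions which are independent of the periodic variables over a given ball $U\subset M$. Suppose that
\begin{equation}\label{eq:formal}
\hat\E(Z_0,0)=\sigma,\qquad\text{and}\qquad\partial_Z\hat\E(Z_0,0)\ \text{ maps onto }\ \mathcal P(U).
\end{equation}
Then we can solve $\hat\E(Z(\lambda),\lambda)=\sigma$ recursively for the Taylor coefficients of a curve $Z(\lambda)$ through $Z_0$. Borel's lemma provides a smooth curve with these coefficients, and $u_\lambda\coloneqq u_\lambda[Z(\lambda)]$ satisfies (i). To get (ii) for a function $w$, solve $\partial_Z\hat\E(Z_0,0)\dot Z=w$, and let $v_\lambda$ be the derivative of $u_\lambda[Z]$ at $Z(\lambda)$ in the direction $\dot Z$.

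\section{Reduction to an Averaged Equation}\label{sec:reduction}

Fix the function $\sigma$ and a point $o\in M$. Set $\mu\coloneqq1+2|\sigma(o)|^{1/2}$, and let $\tau\in(0,1)$ be a small constant, depending only on $n$ and $\mu$, which will be specified in Section~\ref{sec:proof}. We say that $f$ is \emph{prepared} if it has an orthonormal normal frame $\nu_1,\nu_2$ such that
\[
A_{\nu_1}=\mu g_f,\qquad\tr A_{\nu_2}=0,\qquad\text{and}\qquad Q(A)=\sigma+\tau\qquad\text{at }o.
\]
Such forms $A$ exist because $n(n-1)\mu^2>\sigma(o)+\tau$. Both theorems are consequences of the next statement.

\begin{proposition}\label{PROP:prepared}
Let $f\in\Imm(M)$ be prepared, and $P=c^2P_0$, where $P_0$ is a metric and $c$ is a function vanishing near $o$. Suppose that $S(g_f+P)>\sigma$. Then for every $\epsilon>0$ there is $\tilde f$ isotopic to $f$ with $S(\tilde f)=\sigma$ and
\begin{equation}\label{eq:close}
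|\tilde f-f|_0\leq\epsilon,\qquad|g_{\tilde f}-g_f-P|_0\leq\epsilon,\qquad|\tilde f-f|_1\leq\epsilon\ \text{ if }P=0 .
\end{equation}
\end{proposition}

To deduce the theorems we use logarithmic cutoffs, as in \cite{BH}. In coordinates $x$ centered at $o$, and for any $\delta>0$, there is a nonincreasing function $\chi$ of $|x|$ which equals $1$ near $o$, vanishes for $|x|\geq\delta$, and satisfies $|x||\nabla\chi|+|x|^2|\nabla^2\chi|\leq\delta$.

Let $f$ be as in Theorem~\ref{TH:main}. Splitting a form at $o$ as $A=vg_f+A^\circ$, with $\tr A^\circ=0$, gives $Q(A)=n(n-1)|v|^2-|A^\circ|^2$. Since $v$ ranges in a plane, the set $\{Q>\sigma(o)\}$ is connected. Let $A(s)$, $s\in[0,1]$, be a path in this set from the second fundamental form of $f$ to a prepared one. Then $f+\frac12\bigl(A(\chi)-A(0)\bigr)(x,x)$ is prepared and $\C^1$-close to $f$. On the support of $\chi$ its second fundamental form is within a multiple of $\delta$ of $A(\chi)$, so its scalar curvature still exceeds $\sigma$. Proposition~\ref{PROP:prepared} with $P=0$ now gives Theorem~\ref{TH:main}.

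Next let $f$ and $g$ be as in Theorem~\ref{TH:short}. After finitely many corrugations, as in \cite{Na54,Ku}, we may assume that $g_f<g$ is as close to $g$ as we wish. Prepare $f$ as above, using any path $A(s)$. We now reparametrize $f$ near $o$ to make it isometric at $o$. Let $x$ be normal coordinates for $g$, and choose $\kappa>1$ with $\kappa^2g_f<g$ at $o$. Let $\Lambda$ be the positive symmetric matrix with $\Lambda^*g_f=\kappa^{-2}g$ at $o$, and $\Psi$ be the exponential map of $g_f$ at $o$ composed with $\Lambda$. The differential of $x\mapsto x+\chi\cdot(\Psi(x)-x)$ stays near the segment from the identity to $\Lambda$. So this map is a diffeomorphism isotopic to the identity. After composing $f$ with it, $g_f$ is still smaller than $g$ and close to $g$, while $\kappa^2g_f$ and $g$ are both Euclidean up to terms of order $|x|^2$. Using a new cutoff, compose $f$ further with
\[
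x\mapsto qx,\qquad\text{where}\qquad q\coloneqq1+\chi\cdot(\kappa-1-C|x|^2).
\]
Since $q$ is nonincreasing in $|x|$, the singular values of this map are at most $\kappa-C|x|^2$ on the support of $\chi$. They are also close to $q\geq 1$. Hence, for large $C$ and small $\delta$, the tensor $P_1\coloneqq g-g_f$ is now small, positive definite away from $o$, and of order $|x|^2$. Moreover $f$ is still prepared. Finally set $c\coloneqq1-\chi$, for one more cutoff, and $P\coloneqq c^2P_1$. Scalar curvature is affine in the second derivatives of the metric. So on the support of $\chi$, $S(g_f+P)$ is within a multiple of $\delta$ of $(1-c^2)S(f)(o)+c^2S(g)(o)>\sigma(o)$. Elsewhere $g_f+P=g$. Thus Proposition~\ref{PROP:prepared} yields Theorem~\ref{TH:short}.

Now we describe the averaged equation. The open manifold $M\setminus\{o\}$ is stably parallelizable, hence parallelizable. So by Hirsch's theorem \cite{Hi} there is a local diffeomorphism
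\[
(\theta_1,\dots,\theta_{n-1},\phi)\colon M\setminus\{o\}\to\R^n .
\]
From now on $\Sigma$, $\n$, $\II$, $B$, and $K$ refer to the level sets of $\phi$, unless stated otherwise. Set
\[
W\coloneqq\tr\II,\qquad\text{and}\qquad h\coloneqq\tr B .
\]
The \emph{state} $J$ of a pair $(f,a)$ at $x\neq o$ consists of $x$ and the values of $df$, $\II$, and $a$ at $x$. Fix a profile $\gamma$. If $h\neq0$, then $W$ is not parallel to $\n$. So we may take $\theta=\phi$ and $Y=W/|W|$ in Section~\ref{subsec:corr}, and define
\[
F(J)\coloneqq\ave|\II_{T-r\n}|^2 .
\]
Let $\dist(B)$ be the distance from $B$ to the set of forms $v\zeta^2$, where $v$ is a normal vector and $\zeta\in\Sigma^*$. We call $J$ \emph{admissible} if
\[
h\neq0,\qquad|a\,d\phi|<\tfrac13,\qquad\text{and}\qquad\dist(B)>R\coloneqq2|\sigma|^{1/2}+6|a\,d\phi||K| .
\]
Given a function $a$ which vanishes on a ball $U$ about $o$, consider the operator
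\[
\E(f,b)\coloneqq S\bigl(g_f+e^{2b}a^2d\phi^2\bigr)-F(J),
\]
where $J$ is the state of $(f,e^ba)$, and $F\coloneqq0$ on $U$. It has order two, because the third derivatives of $f$ cancel in the curvature tensor just as they do in Gauss' equation. We say that $(f,a)$ is a \emph{regular solution} if $\E(f,0)=\sigma$, the linearization of $\E$ at $(f,0)$ maps onto $\C^\infty(M)$, all states of $(f,a)$ are admissible, and some component of $A$ is definite at $o$.

\begin{proposition}\label{PROP:averaged}
Let $f$, $P$, and $\epsilon$ be as in Proposition~\ref{PROP:prepared}. Then, for some profile, there is a regular solution $(\tilde f,a)$ such that $\tilde f$ is isotopic to $f$, satisfies \eqref{eq:close}, and $|a\,d\phi|\leq\epsilon$.
\end{proposition}

\begin{proof}[Proof that Proposition~\ref{PROP:averaged} implies Proposition~\ref{PROP:prepared}]
Let $(f,a)$ be a regular solution. We apply Lemma~\ref{LM:exact} to the operator $S$ and the maps
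\[
f_\lambda\coloneqq f+\lambda\Gamma+\lambda^2z(x,t)W,\qquad t=\phi/\lambda .
\]
Here the parameter is $Z=(f,b,z)$, where $z$ vanishes over $U$, and $\Gamma$ is formed from $f$ with amplitude $e^ba$ and $Y=W/|W|$. At $Z_0$, $f$ is the given map and $b=0$. By Section~\ref{subsec:corr}, the resulting exact solutions are isotopic to $f$ and converge uniformly to $f$. By \eqref{eq:size}, their differentials are within $2|a\,d\phi|+o(1)$ of $df$. So it only remains to check the hypotheses of the lemma.

Since $T'\perp W$, the tensor $k$ in \eqref{eq:corr} satisfies $\tr_\phi k'=0$. The term containing $z$ does not affect $k|_\Sigma$. The norm of $d\phi$ in the limit metric is $r|d\phi|$. Hence by Lemma~\ref{LM:osc}, $S(f_\lambda)$ arises from a function $\hat\E(Z,\lambda)\in\mathcal P(U)$ which is smooth up to $\lambda=0$, and
\[
\ave\hat\E(Z,0)=\E(f,b).
\]
Let $\pi$ be the orthogonal projection onto $T^\perp$, and let a subscript $\lambda$ indicate quantities attached to $f_\lambda$. The term containing $z$ changes $\n_\lambda$ by $\lambda r|d\phi|z'\pi W+O(\lambda^2)$, and $W_\lambda$ by $O(\lambda^2)$. Since $\tr K_\lambda=-\langle W_\lambda,\n_\lambda\rangle$, formula \eqref{eq:foliation} shows that its contribution to $\hat\E(Z,0)$ is $2r^2|d\phi|^2|\pi W|^2z''$. The coefficient of $z''$ is positive and independent of $t$. Thus $z$ controls the part of $\hat\E(Z,0)$ with zero average, while $(f,b)$ controls the average. This gives \eqref{eq:formal}, and so (i) and (ii).

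Now let $g$, $A$, $H=\tr A$, $\nabla$, and $\Ric$ refer to $f_\lambda$. A normal variation $V$ changes $g$ by $-2A_V$, and the adjoint of the linearized scalar curvature of $g$ is $\nabla^2\psi-(\Delta\psi)g-\psi\Ric$. So the normal part of $L_\lambda^*\psi$ is
\begin{equation}\label{eq:adjoint}
2(Hg-A)^{ij}\nabla_i\nabla_j\psi+2\psi\Ric^{ij}A_{ij}.
\end{equation}
We have used the volume form of $g$ here, which is harmless because $g$ is bounded in $\C^1$. We will show that locally some component of \eqref{eq:adjoint} is uniformly elliptic and yields a uniform $H^1$ bound for $\psi$. Then (iii) holds, and (iv) follows from Rellich's theorem. Near $o$ this is clear, since $f_\lambda\to f$ smoothly and $A$ has a definite component.

On a compact subset of $M\setminus\{o\}$ we take the component along $h_\lambda$. We have
\begin{gather*}
\n_\lambda=T+O(\lambda),\qquad B_\lambda=\pi\II+O(\lambda),\qquad h_\lambda=\pi W+O(\lambda),\\
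A(\n_\lambda,\cdot)|_\Sigma=O(1),\qquad A(\n_\lambda,\n_\lambda)=\lambda^{-1}r|d\phi|T'+O(1).
\end{gather*}
As $T'\perp\pi W$, the tensor $\mathcal N\coloneqq\langle Hg-A,h_\lambda\rangle$ is $O(1)$. Also $\mathcal N(\n_\lambda,\n_\lambda)=|h_\lambda|^2$ is bounded below. So if $\mathcal N$ is not uniformly positive definite, then $\mathcal N(\xi,\xi)\to0$ for some sequence of unit vectors $\xi$, with $\lambda\to0$. Note that a real symmetric form $A'$ whose trace on $\xi^\perp$ vanishes satisfies
\[
Q(A')=-|A'-A'(\xi,\xi)\xi^2|^2 .
\]
Let $\eta\coloneqq h_\lambda/|h_\lambda|$, and $\nu\perp\eta$ be a unit normal. The identity applies to $A_\nu$ and $\n_\lambda$ exactly, and to the bounded form $A_\eta$ and $\xi$ in the limit. Adding the two, and restricting to $\Sigma$, we obtain $-\sigma\geq\dist(B_\lambda)^2-o(1)$. On the other hand, \eqref{eq:size} gives $\langle T,\n\rangle\geq\frac12$ and $|\pi\n|\leq3|a\,d\phi|$. So by admissibility
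\[
\dist(\pi\II)\geq\tfrac12\dist(B)-3|a\,d\phi||K|>|\sigma|^{1/2},
\]
which is a contradiction. Hence $\mathcal N$ is uniformly positive definite.

In the coordinates $(\theta_1,\dots,\theta_{n-1},\phi)$ the Christoffel symbols are bounded, and all coefficients $\mathcal N^{ij}$ have bounded $\theta$-derivatives. The coefficient of $\partial_\phi^2$ is $r^2|d\phi|^2|\pi W|^2+O(\lambda)$, whose leading term is independent of $t$. So it has a bounded $\phi$-derivative as well. Thus $\mathcal N^{ij}\nabla_i\nabla_j$ can be written in divergence form with bounded coefficients. By Gauss' equation, $\Ric(\n_\lambda,\cdot)=O(1)$ and $\Ric|_\Sigma=\lambda^{-1}r|d\phi|\II_{T'}+O(1)$. Therefore
\[
\langle\Ric^{ij}A_{ij},h_\lambda\rangle=\lambda^{-1}r|d\phi|\Bigl(\langle\II_T,\II_W\rangle-\tfrac12\langle W,T\rangle|\II_T|^2\Bigr)'+O(1),
\]
which is the $\phi$-derivative of a bounded function plus a bounded function. Multiplying our component of \eqref{eq:adjoint} by $\psi$ and the square of a cutoff, and integrating by parts, now bounds the local $H^1$-norm of $\psi$ by $C(\|\psi\|_{L^2}+\|L_\lambda^*\psi\|_{L^2})$.
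\end{proof}

\section{Proof of Theorems~\ref{TH:main} and \ref{TH:short}}\label{sec:proof}

We are left with Proposition~\ref{PROP:averaged}, which needs three lemmas. In the first two, $G\coloneqq g_f+a^2d\phi^2+P$, where $a\geq0$ vanishes near $o$, and $P\geq0$ is any fixed tensor. By a \emph{small change} of $(f,a)$ we mean one which is arbitrarily small in $\C^1\times\C^0$. The first lemma shows that, where $a>0$, the second derivatives of $f$ and the scalar curvature of $G$ can be made to oscillate independently.

\begin{lemma}\label{LM:ripple}
Let $v(x,t)\in\R^{n+2}$ and $q(x,t)\in\R$ have average zero, and vanish for $x$ outside a compact set on which $a>0$ and $d\theta\wedge d\phi\neq0$. Then there are small changes $(f_\lambda,a_\lambda)$ of $(f,a)$, supported in that set, such that
\[
\nabla^2f_\lambda=\nabla^2f+v\,d\theta^2+O(\lambda),\qquad\text{and}\qquad S(G_\lambda)=S(G)+q+O(\lambda),
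\]
where $\nabla$ is a fixed connection.
\end{lemma}

\begin{proof}
Let $f_\lambda\coloneqq f+\lambda^2w$, where $w''=v$ and $\ave w=0$. The term of order $\lambda$ in $g_{f_\lambda}$ vanishes on $\ker d\theta$. So the average in Lemma~\ref{LM:osc} is $S(G)$. Set $a_\lambda^2\coloneqq a^2+\lambda^2\beta$, and choose $\beta$ by \eqref{eq:absorb}.
\end{proof}

Next we flatten one normal component of $f$ outside thin creases. On the creases the other component is still bounded, and its cost can be paid by borrowing a little scalar curvature from the rest of $M$.

\begin{lemma}\label{LM:flatten}
Let $X$ be a compact subset of an open set $V\subset\{a>0\}$, and $C,\delta>0$. Let $A^0$ and $G^0$ be the initial values of $A$ and $G$. After a small change of $(f,a)$ supported in $V$, there is a unit normal field $\nu$ such that
\[
|A_\nu|\leq|A^0|+\delta\ \text{ and }\ S(G)>S(G^0)-\delta\ \text{ on }M,\qquad S(G)-C|A_\nu|^2>S(G^0)-\delta\ \text{ on }X .
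\]
\end{lemma}

\begin{proof}
Let $\nu_1,\nu_2$ be an orthonormal normal frame. Choose linear combinations $\vartheta_j$ of $\theta_1,\dots,\theta_{n-1},\phi$, none of them a multiple of $\phi$, such that $d\vartheta_j^2$ form a basis for symmetric tensors. Then $A^0_{\nu_1}=\sum c_jd\vartheta_j^2$ on $X$, for some $c_j$ with compact support in $V$. Let $\alpha(t)\geq0$ have average one, and $\ol\alpha(t)\geq0$ equal $1$ on the support of $\alpha$. We may take $\ave\ol\alpha$ as small as we please. Let $\chi\colon M\to[0,1]$ have support in $V$ and equal $1$ on $X$, and set $C'\coloneqq C(1+\max|A^0|)^2$. Apply Lemma~\ref{LM:ripple} for each $j$ in turn, with
\[
\theta=\vartheta_j,\qquad v=c_j(\alpha-1)\nu_1,\qquad q=C'\chi\cdot(\ol\alpha-\ave\ol\alpha),
\]
and rapidly decreasing wavelengths $\lambda_j$. Set $t_j\coloneqq\vartheta_j/\lambda_j$, and replace $\nu_1,\nu_2$ by a nearby normal frame of the new map. Up to arbitrarily small errors, $A_{\nu_2}$ is unchanged, $S(G)=S(G^0)+C'\chi\sum\ol\alpha(t_j)$, and $A_{\nu_1}=\sum c_j\alpha(t_j)d\vartheta_j^2$ on $X$.

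For a small $\delta'>0$, let $\nu$ turn from $\nu_1$ to $\nu_2$ as $|A_{\nu_1}|$ grows from $\delta'$ to $2\delta'$. Then $|A_\nu|\leq|A_{\nu_2}|+2\delta'$, and the first two claims follow. At a point of $X$, either all $\alpha(t_j)$ vanish, in which case $|A_\nu|\leq\delta'$, or some $\ol\alpha(t_j)=1$, in which case $S(G)$ has gained $C'\geq C|A_\nu|^2$.
\end{proof}

Before stating the last lemma we examine $F$ more closely. If $B'$ is a symmetric form on $\Sigma$ with normal values, then $J+B'$ denotes the state obtained by adding $B'$ to $B$. Let $\zeta\in\Sigma^*$ be a unit covector. The form $\II^\zeta\coloneqq\II-W\zeta^2$ is the same for all states $J+v\zeta^2$, and its components along $e_1,e_2\perp W$ are those of $\II$. So by \eqref{eq:moments}, $F(J+v\zeta^2)$ is a bounded function of $v$. It is real analytic on the punctured plane $v\neq-h$. If $v\to\infty$ orthogonally to a unit normal $\nu$, then $e_1\to\n$, $e_2\to\pm\nu$, and
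\begin{equation}\label{eq:limit}
F(J+v\zeta^2)\ \longrightarrow\ m_1|\II^\zeta_{\n}|^2+m_2|\II^\zeta_\nu|^2,
\end{equation}
where $m_i$ depend only on $r$ and $\gamma$.

Identify the normal plane with $\R^2$ by an orthonormal frame. For a map $w(y)$ from the torus $\mathbf T^{n-1}$ to $\R^2$, set $\partial^2w\coloneqq\sum\partial_{y_i}\partial_{y_j}w\,d\theta_id\theta_j|_\Sigma$.

\begin{lemma}\label{LM:control}
There is a map $w_0\colon\mathbf T^{n-1}\to\R^2$ with the following property. If $J$ is a state with $a\neq0$ and $h\neq0$, and $s>0$ satisfies $s\lvert\tr\partial^2w_0\rvert<|h|$, then $sw_0$ is not a critical point of the functional $w\mapsto\ave F(J+\partial^2w)$.
\end{lemma}

\begin{proof}
Let $E(t)\coloneqq e^{-1/t}$ for $t>0$, $E(t)\coloneqq0$ otherwise, and $\omega(t)\coloneqq\bigl(E(t),E(E(t))\bigr)$. A real analytic function which vanishes on $s\omega(t)$ for all small $t$ vanishes near the origin, as one sees by dividing it by the highest possible power of the second coordinate. Let $\xi$ run over the linear functions $y_i$ and $y_i+y_j$. Choose $w_0$ so that, for each $\xi$, there is a small ball on which $w_0$ is a function of $t=\xi(y)-\xi(\text{center})$ with second derivative $\omega(t)$.

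Suppose that $sw_0$ is critical. Let $F_\xi(v)\coloneqq F(J+v\,d\theta_\xi^2)$, where $\theta_\xi\coloneqq\xi(\theta_1,\dots,\theta_{n-1})$. On the ball assigned to $\xi$, the Euler--Lagrange equation says that $\nabla F_\xi(s\omega(t))$ is affine in $t$. It is constant for $t\leq0$, hence constant. By analyticity $F_\xi$ is affine on the punctured plane, and since it is bounded, it is constant. As $m_2>0$, \eqref{eq:limit} shows that $|\II^\zeta_\nu|$ is independent of $\nu$, where $\zeta$ is the unit multiple of $d\theta_\xi|_\Sigma$. Regard the normal plane as the complex line, and use an orthonormal basis of $\Sigma$. Then this independence means that
\[
0=\sum_{i,j}(B-h\zeta^2)_{ij}^2=\sum_{i,j} B_{ij}^2-2hB(\zeta,\zeta)+h^2 .
\]
So $B(\zeta,\zeta)$ has the same value $c$ for all $\xi$. These $\zeta^2$ span the symmetric forms on $\Sigma$. Hence $B=c\,g_f|_\Sigma$ and $h=(n-1)c$, and the last equation becomes $(n-1)(n-2)c^2=0$. This contradicts $h\neq0$.
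\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:averaged}]
Let $x$ be normal coordinates for $g_f$ at $o$, and $U_i\coloneqq\{|x|<i\ell\}$, where $\ell$ is so small that $P=0$ on $U_{10}$. Let $a$ be a small multiple of a function which vanishes on $\ol U_1$ and is positive elsewhere. The constants are chosen in this order: first $\tau$, then $\ell$, and then the size of $a$. We keep the names $f$, $a$, and $P$ as these objects are modified, and always write
\[
G\coloneqq g_f+a^2d\phi^2+P,\qquad\text{and}\qquad D\coloneqq S(G)-\sigma .
\]
Initially $D>0$ on $M$, and $D>\tau/2$ on $U_9$. Our aim is to achieve $P=0$ and $D=F(J)$. We first remove $P$. Then we replace $F$ by an average $\ol F$, which depends on a free parameter $p$, and solve $D=\ol F$, first near $o$ and then everywhere. Finally we pass from $\ol F$ back to $F$.

(\emph{Part I})
As in \cite{Na54}, write $P$ as a finite sum $\sum a_i^2d\vartheta_i^2$, where $a_i$ is supported in a coordinate patch and in $M\setminus\ol U_9$. The differentials $d\vartheta_i$ in this decomposition can be chosen from open sets, so we may assume that $d\vartheta_i\wedge d\phi\neq0$ on the support of $a_i$.

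To remove the term $a_1^2d\vartheta_1^2$ from $P$, apply Lemma~\ref{LM:flatten} with $X=\operatorname{supp}a_1$ and $V=M\setminus\ol U_9$. Then corrugate $f$ with $\theta=\vartheta_1$, amplitude $a_1$, and $Y$ a unit normal orthogonal to $\nu$. At the same time replace $a^2$ by $a^2+\lambda\beta_1+\lambda^2\beta_2$. By \eqref{eq:corr}, $G$ changes by $\lambda(k+\beta_1d\phi^2)+O(\lambda^2)$. Choose $\beta_1$ so that $\tr_\theta(k+\beta_1d\phi^2)=0$, and $\beta_2$ so that the leading term of the new scalar curvature equals its average. By Lemma~\ref{LM:osc} and \eqref{eq:moments}, $S(G)$ is unchanged outside $X$, and on $X$ it drops by at most
\[
C\bigl(|A_\nu|^2+m_1|K_\theta|^2\bigr)+O(\lambda).
\]
Here $K_\theta$ belongs to the level sets of $\vartheta_1$. The constant $C$ depends only on the values of $g_f$, $G$, $a_1$, $d\vartheta_1$, and $d\phi$, so it may be fixed before we invoke Lemma~\ref{LM:flatten}. That lemma pays for the first term. The second is made small by the choice of a profile for this corrugation, and the third by the choice of $\lambda$. Thus $D$ stays positive. Repeating this for each $i$, we reach $P=0$. The new $f$ is isotopic to the old one, the changes in $f$, $a$, and $G$ are arbitrarily $\C^0$-small, and nothing has changed on $U_9$. If $P=0$ at the outset, these steps are omitted.

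Apply Lemma~\ref{LM:flatten} once more, with $X=M\setminus U_9$, $V=M\setminus\ol U_8$, and $C=4n$. Then $D>4n|a\,d\phi|^2|A_\nu|^2$ outside $U_8$; on $U_9\setminus U_8$ this holds because $a$ is small. From now on let $\zeta$ be the unit multiple of $d\theta_1|_\Sigma$. Since $|\II^\zeta_\nu|^2\leq4n|A_\nu|^2$, we may fix a profile $\gamma$ with $m_1$ small, and a constant $\delta_0>0$, such that
\begin{equation}\label{eq:margin}
D>m_1|\II^\zeta_\n|^2+m_2|\II^\zeta_\nu|^2+\delta_0\qquad\text{on }M\setminus U_8,
\end{equation}
with $m_i$ as in \eqref{eq:limit}. This is the profile which defines $F$.

(\emph{Part II})
All further changes of $f$ will be $\C^1$-small. Take a normal frame $\nu_1,\nu_2$ which agrees at $o$ with the one in the definition of a prepared map. Extend it to all nearby tangent planes by projection and orthonormalization. Let $s(J)$ be a small smooth function on the admissible states which vanishes over $\ol U_2$ and is positive elsewhere. Let $w_1(J,y)$ be the $L^2$-gradient of the functional in Lemma~\ref{LM:control} at $s(J)w_0$. Set
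\[
w(J,p,y)\coloneqq s(J)w_0(y)+p\,w_1(J,y),\qquad\text{and}\qquad\ol F(J,p)\coloneqq\ave F(J+\partial^2w).
\]
For states over $M\setminus\ol U_2$ with $a>0$, that lemma gives $\partial_p\ol F(J,0)=\ave|w_1|^2>0$. So, if $s$ is small enough, there is a positive continuous function $p_0(J)$ on these states such that the following hold for $|p|\leq p_0$: the states $J+\partial^2w$ are admissible, and
\begin{equation}\label{eq:control}
\partial_p\ol F>0,\qquad|\ol F-F|<\delta_0,\qquad\langle h+\tr\partial^2w,h\rangle>0 .
\end{equation}
Set $F_\pm(J)\coloneqq\ol F(J,\pm p_0)$. Then the open condition $F_-<D<F_+$ guarantees that $D=\ol F$ for a unique $p$ with $|p|<p_0$.

Next we solve $D=\ol F(J,0)$ near $o$. Replace $f$ on $U_7$ by $f+\ell^2u(x/\ell)\nu_1(o)$, and regard $D-\ol F(J,0)$ as an operator in $u$, from the unit ball of $\C^{2,1/2}$ to $\C^{0,1/2}$, over the Euclidean ball of radius $7$. Since $f$ is prepared, taking $\ell$, $a$, and $s$ small in turn makes this operator and its derivative as close as we wish to those of
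\[
u\mapsto\tau+2(n-1)\mu\Delta u+Q(\nabla^2u).
\]
The required size of $a$ does not depend on the profile chosen in Part I. Indeed $F$ vanishes for $a=0$, and by Section~\ref{subsec:corr} its derivatives near $a=0$ are bounded independently of $\gamma$.

Let $\alpha\geq0$ be a radial function which vanishes for $|x|\leq5$, equals $1$ for $|x|\geq6$, and satisfies $\int(\alpha-1)=0$. Then $2(n-1)\mu\Delta u_0=\alpha-1$ has a radial solution which vanishes for $|x|\geq6$. At $\tau u_0$ our operator differs from $\tau\alpha$ by at most $C\tau^2$, where $C=C(n,\mu)$. So if $\tau$ is small, the inverse function theorem for the Dirichlet problem gives $u$, within $C\tau^2$ of $\tau u_0$, at which the operator equals $\tau\alpha$. This $u$ is smooth by elliptic regularity. Cut it off in the shell $6<|x|<7$, where the value of the operator remains at least $\tau-C\tau^2>0$. We now have
\begin{equation}\label{eq:ball}
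D=\ol F(J,0)\ \text{ on }U_5,\qquad D\geq\ol F(J,0)\ \text{ on }U_8,\qquad A_{\nu_1}>R\,g_f\ \text{ on }U_8 .
\end{equation}
The last inequality holds because $A_{\nu_1}$ is close to $\mu g_f$, and $R$ is close to $\mu-1$, when $\tau$, $\ell$, and $a$ are small. These requirements fix $\tau$. This change of $f$ has size $\ell^2$ in $\C^0$ and $\ell$ in $\C^1$, up to constants. If $f$ is an embedding, then the distance from $f(U_7)$ to $f(M\setminus U_8)$ is comparable to $\ell$. So the isotopy class is preserved.

Since $\dim\Sigma\geq2$, the last inequality in \eqref{eq:ball} shows that the states over $U_8$ are admissible. They remain so when we add a nonnegative multiple of $\nu_1d\theta_1^2$ or $\nu_1d\theta_2^2$ to $B$.

(\emph{Part III})
Now we achieve $F_-<D<F_+$ on $M\setminus\ol U_2$, by two convex integrations. Let $e$ be the unit vector field in the direction of $\partial/\partial\theta_2$. So $e\in\Sigma$ and $\zeta(e)=0$.

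We claim that if $|a\,d\phi|<\frac13$ and $|B(e,e)|>R$, then $J+v\zeta^2$ is admissible for all large $v$, locally uniformly in $J$. Otherwise there are $v_j\to\infty$, normal vectors $u_j$, and unit covectors $\zeta_j$, with $|B+v_j\zeta^2-u_j\zeta_j^2|\leq R+o(1)$. Then $u_j\to\infty$, and $\zeta_j\to\zeta$ up to sign. The mixed component $u_j\langle\zeta_j,\zeta\rangle\zeta_j(e)$ is bounded. So $u_j\zeta_j(e)^2\to0$, and $|B(e,e)|\leq R$, which proves the claim. For such $J$, let $\mathcal V(J)$ be the unbounded component of the set of all $v\in\R^2$ for which $J+v\,d\theta_1^2$ is admissible, and set
\[
I(J)\coloneqq\Bigl(\,\inf_{v\in\mathcal V(J)}F_-(J+v\,d\theta_1^2),\ \sup_{v\in\mathcal V(J)}F_+(J+v\,d\theta_1^2)\Bigr).
\]
This is a nonempty interval. The condition $v\in\mathcal V(J)$ is open in $(J,v)$. Hence
\begin{equation}\label{eq:open}
|B(e,e)|>R,\qquad D\in I(J)
\end{equation}
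is an open condition on $(J,D)$. By \eqref{eq:ball}, $0\in\mathcal V(J)$ on $U_8\setminus\ol U_2$, and \eqref{eq:open} holds on $U_5\setminus\ol U_2$.

For $x\in M\setminus\ol U_2$, let $\Omega_x\subset\R^2\times\R$ consist of all $(v,D')$ such that $(J+v\,d\theta_2^2,D')$ satisfies \eqref{eq:open}. This set is fibered by intervals over the exterior of a disk, so it is connected. The limit \eqref{eq:limit} for the state $J+v\,d\theta_2^2$ is the same as for $J$ when $\nu\perp v$, and tends to infinity with $v$ when $\nu$ is parallel to $v$. Together with \eqref{eq:control}, this shows that $\Omega_x$ has points of bounded height over all large $v$, and also points of arbitrarily large height. Moreover $\Omega_x$ has a point of height less than $D(x)$. Outside $U_8$ this follows from \eqref{eq:margin}, and on $U_8$ from $F_-(J)<\ol F(J,0)\leq D$. So $(0,D(x))\in\conv\Omega_x$ by \eqref{eq:hull}. To obtain a section of $\Omega$, take $v=c(x)\nu_1$, where $c\geq0$ vanishes near $\ol U_4$ and is large outside $U_8$. Choose its height by a partition of unity, equal to $D$ near $\ol U_4$. Lemma~\ref{LM:loops} now yields loops $(v,D+q)$ in $\Omega$, where $v$ and $q$ have average zero and vanish near $\ol U_4$. After applying Lemma~\ref{LM:ripple} with $\theta=\theta_2$, condition \eqref{eq:open} holds on all of $M\setminus\ol U_2$, and $(f,a)$ is unchanged on $U_4$.

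Next let $\Omega_x$ consist of all $(v,D')$ such that
\[
v\in\mathcal V(J),\qquad F_-(J+v\,d\theta_1^2)<D'<F_+(J+v\,d\theta_1^2).
\]
This set is connected, its heights are bounded, and it has points over all large $v$. Since $D\in I(J)$, \eqref{eq:hull} again gives $(0,D(x))\in\conv\Omega_x$. A section is given by $v=c(x)\nu_1$ and $D'=\ol F(J+v\,d\theta_1^2,0)$, where now $c\geq0$ vanishes near $\ol U_3$ and is large outside $U_4$. Apply Lemmas~\ref{LM:loops} and~\ref{LM:ripple}, with $\theta=\theta_1$. Then all states of $(f,a)$ are admissible, $F_-<D<F_+$ on $M\setminus\ol U_2$, and $(f,a)$ is unchanged on $U_3$. By the implicit function theorem there is a smooth function $p$, vanishing on $U_3$, such that
\begin{equation}\label{eq:solved}
S(G)-\ol F(J,p)=\sigma\qquad\text{on }M .
\end{equation}

(\emph{Part IV})
Finally we apply Lemma~\ref{LM:exact} to the operator $\E$ of Section~\ref{sec:reduction} and the maps
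\[
f_\lambda\coloneqq f+\lambda^2w(x,y),\qquad b_\lambda\coloneqq\lambda^2\beta(x,y),\qquad y=(\theta_1,\dots,\theta_{n-1})/\lambda .
\]
The parameter is $Z=(f,w,\beta)$, where $w\in\R^2$ and $\beta\in\R$ vanish over $U_2$, and $w$ is regarded as a normal vector of $f$. At $Z_0$, $f$ is the map just constructed and $w=w(J(x),p(x),y)$.

Since $w$ is normal, the metric changes by $\lambda^2k(x,y)+O(\lambda^3)$. To leading order, its scalar curvature then changes by a linear combination of the second $y$-derivatives of $k$, with coefficients independent of $y$. This change has average zero. The contribution of $\beta$ to it is $-2a^2|d\phi|_G^2\Delta_y\beta$, where $\Delta_y$ is the constant coefficient Laplacian given by the metric of $\Sigma$ at $x$. So $\beta$ controls the part of $\hat\E(Z,0)\in\mathcal P(U_2)$ with zero average, while
\[
\ave\hat\E(Z,0)=S(G)-\ave F(J+\partial^2w).
\]
By \eqref{eq:solved} this equals $\sigma$ at $Z_0$. To see that its derivative is onto $\C^\infty(M)$, first vary $f$ in the direction $\nu_1(o)$. On $U_3$ the resulting operator is close to $2(n-1)\mu\Delta$ after rescaling, as in Part II, so its Dirichlet problem is solvable. Cutting off the solution leaves an error with compact support in $M\setminus\ol U_2$. We remove it by varying $w$ along $w_1$, which is possible since $\partial_p\ol F>0$. This proves \eqref{eq:formal}, and so (i) and (ii).

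On $U_2$ there is no oscillation, the coefficients of $L_\lambda$ converge smoothly, and variations along $\nu_1(o)$ give an elliptic operator. So (iii) holds there, and so does the local form of (iv). Now work in a small coordinate patch with closure in $M\setminus\ol U_1$. All coefficients of $L_\lambda$ are bounded. In the variable $b$, the principal symbol converges uniformly to $-2a^2|\xi\wedge d\phi|_G^2$, which vanishes only when $\xi$ is parallel to $d\phi$. In the variable $f$, the derivative $\partial_\phi^2f$ does not occur in $F$, and occurs in \eqref{eq:foliation} only through $-2\n(\tr K)$. For the metric $g_f+a^2d\phi^2$, the unit normal of the leaves is $r\n$, and their mean curvature is $-r\langle W,\n\rangle$. So the normal part of the coefficient of $\partial_\phi^2f$ in $L_\lambda$ is $2r^2|d\phi|^2h_\lambda+O(\lambda)$, which is bounded away from zero. This proves (iii).

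Condition (iv) follows by compensated compactness \cite{Ta}. Let $\psi_\lambda$ be as in (iv), and $\chi$ be a cutoff in the patch. Solve $(1-\Delta)v_\lambda=\chi\psi_\lambda$ on $\R^n$, with the Euclidean Laplacian of the coordinates. Then $v_\lambda$ is bounded in $H^2$ and tends to zero in $H^1$. So for any fixed smooth direction $V$ in the space of unknowns,
\[
\int\psi_\lambda\, L_\lambda(\chi v_\lambda V)=\int\langle L_\lambda^*\psi_\lambda,\chi v_\lambda V\rangle\longrightarrow0,
\]
and only the terms with second derivatives of $v_\lambda$ matter on the left. First let $V$ be the direction of $b$. We get $\int c^{ij}\Delta v_\lambda\,\partial_{\theta_i}\partial_{\theta_j}v_\lambda\to0$, where $c^{ij}$ is a fixed smooth positive definite matrix of size $n-1$, extended to be constant outside a compact set. Two integrations by parts show that $\nabla\partial_{\theta_i}v_\lambda\to0$ in $L^2$ for each $i$. In particular $\chi\psi_\lambda+\partial_\phi^2v_\lambda\to0$ in $L^2$. Now let $V$ be the variation of $f$ along its own vector $h$. We get
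\[
\int r^2|d\phi|^2\langle h_\lambda,h\rangle(\chi\psi_\lambda)^2\longrightarrow0 .
\]
By \eqref{eq:control}, $\langle h_\lambda,h\rangle$ is bounded below by a positive constant. So $\chi\psi_\lambda\to0$ in $L^2$, which proves (iv).

Lemma~\ref{LM:exact} now gives $(\tilde f,b)$ with $\E(\tilde f,b)=\sigma$ and surjective linearization. The states of $(\tilde f,e^ba)$ are close to the states $J+\partial^2w$, and the last inequality in \eqref{eq:ball} persists on $U_2$. So all states are admissible, and $A_{\nu_1}$ is definite at $o$. Thus $(\tilde f,e^ba)$ is a regular solution. The metric $G$ has changed arbitrarily little in $\C^0$, the amplitude is as small as we wish, and the only changes of $f$ which were not $\C^1$-small are the corrugations of Part I. Hence $\tilde f$ is isotopic to the original map and satisfies \eqref{eq:close}.
\end{proof}

\end{document}
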